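\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}

\title{A short proof of the sharp asymptotics of correlations in the
subcritical long-range random-cluster and Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Aoun's theorem that, in long-range random-cluster
models with $q\geq 1$ and $\beta<\beta_c$, the two-point function is asymptotic
to $\frac1q\beta\chi(\beta)^2J_{0,x}$. Deleting the longest edge of a path from
$0$ to $x$ yields an exact formula for the two-point function, in which one
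passes to the limit by uniform integrability. This gives the upper and lower
bounds at once, and removes one of the five original hypotheses.
\end{abstract}

\section{Introduction}

\subsection{Definitions and main result}

The random-cluster model of Fortuin and Kasteleyn \cite{FK} is a dependent
percolation model whose connection probabilities encode the spin correlations of
the Potts model; \cite{DC,G} are general references. For slowly decaying
interactions, Aoun \cite{A} found the exact asymptotics of these probabilities
in the whole subcritical phase. This note gives a simpler proof of that result.

Fix a norm $|\cdot|$ on $\mathbb{R}^d$. An \emph{edge} is a pair $e=\{y,z\}$ of
distinct points of $\Z^d$, and its length is $|e|:=|y-z|$. Each edge carries a
coupling constant $J_e=J_{y,z}>0$, and we write $J_x:=J_{0,x}$ for $x\neq0$. A
configuration $\omega$ declares each edge open ($\omega_e=1$) or closed
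($\omega_e=0$). For $\beta>0$, $q\geq1$ and a finite set $\Lambda\subset\Z^d$,
the free random-cluster measure is
\begin{equation}\label{eq:def}
\mu_\Lambda(\omega):=\frac{q^{k(\omega)}}{Z}\prod_{e\subset\Lambda}w_e^{\omega_e},
\qquad w_e:=\exp(\beta J_e)-1,
\end{equation}
where $k(\omega)$ counts the open clusters in $\Lambda$, $Z$ is the
normalization, and all edges not contained in $\Lambda$ are
closed.\footnote{These are the standard weights, to which the Potts coupling and
the result of \cite{H} used in \cite{A} refer. The formula displayed in \cite{A}
omits the factor $\exp(-\beta J_e)$ of a closed edge.}
As $\Lambda\uparrow\Z^d$, these measures converge weakly to a measure $\mu$,
whose expectation we denote by $\E$.

We write $x\leftrightarrow y$ if an open path joins $x$ to $y$, and
$C(x):=\{y:x\leftrightarrow y\}$. The critical point and the susceptibility are
\[
\beta_c:=\inf\{\beta:\mu(|C(0)|=\infty)>0\},\qquad
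\chi(\beta):=\sum_{x\in\Z^d}\mu(0\leftrightarrow x)=\E|C(0)|.
\]
The hypotheses of \cite{A} on the coupling constants are as follows.
\begin{itemize}
\item[\textbf{H1}] There is $c>0$ such that $J_x\leq cJ_y$ whenever $|x|\geq|y|$.
\item[\textbf{H2}] $J_{x,y}=J_{y-x}$ for all $x\neq y$.
\item[\textbf{H3}] $\sum_{x}J_x<\infty$.
\item[\textbf{H4}] For each $\varepsilon>0$ there is $\delta>0$ such that
$|J_y-J_x|\leq\varepsilon J_x$ whenever $|y-x|\leq\delta|x|$.
\item[\textbf{H5}] There are $\alpha,\gamma\in(0,1)$ and $C_1>0$ such that
$\sum_xJ_x^\alpha<\infty$ and
\[
(\log J_x)^2J_uJ_v\leq C_1J_xJ_v^\alpha
\quad\text{whenever}\quad
|u|\geq\frac{|x|}{(\log J_x)^2},\quad|v|\geq\frac{|x|^\gamma}{(\log J_x)^2}.
\]
\end{itemize}

\begin{remark}
In \cite{A}, H4 is printed with the quantifier on $x$ first, but it is used with
$\delta$ independent of $x$, as above. If $\delta$ may depend on $x$, the
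condition is empty and the conclusion can fail (Remark~\ref{rem:parity}). On the
other hand, some of the examples listed in \cite{A}, such as
$J_x=|x|^{-\log|x|}$, satisfy only the following consequence of H4, where
$\gamma$ is the exponent in H5.
\begin{itemize}
\item[\textbf{H4$'$}] $J_y/J_x\to1$ as $|x|\to\infty$, uniformly over
$|y-x|\leq|x|^\gamma$.
\end{itemize}
Alternative (b) below is there to cover these examples too.
\end{remark}

\begin{theorem}\label{thm:main}
Assume H2, H3 and one of the following:
\[
\text{(a) H1 and H4;}\qquad\qquad\text{(b) H4$'$ and H5.}
\]
Then, for $q\geq1$ and $0<\beta<\beta_c$,
\[
\mu(0\leftrightarrow x)=\frac{\beta\chi(\beta)^2}{q}\,J_x\,(1+o(1))
\qquad\text{as }|x|\to\infty.
\]
\end{theorem}

Each alternative by itself contains \cite[Theorem~1.4]{A}, which assumes all of
H1--H5. The Ising case $q=2$ goes back to Newman and Spohn \cite{NS}. Aoun, Ott
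and Velenik \cite{AOV} later obtained the same asymptotics for power laws and
stretched exponentials, by adapting their analysis of exponentially decaying
interactions. Stretched exponentials are excluded in \cite{A} and are not
treated here.

The proof in \cite{A} handles the two bounds separately. For the upper bound, it
truncates the cluster volume at order $|\log J_x|$, rules out a second long edge
by means of H5, and decouples the two remaining clusters. The lower bound is a
construction in two boxes, taken from \cite{NS}. We replace these steps by one
identity, $\mu(0\leftrightarrow x)=\E[W_x]$, where $W_x$ is the total weight of
certain closed edges from $C(0)$ to $C(x)$. With high probability $W_x/J_x$ is
close to $\frac\beta q|C(0)||C(x)|$, and under (a) it is always bounded by a
polynomial in the two cluster sizes. Since the factor $J_x$ has already been
extracted, exceptional events only need to have small probability, rather than
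probability $o(J_x)$.

Several ideas are borrowed. The picture of a single long edge is that of
\cite{NS,A}. The use of Theorem~\ref{thm:H} below, together with the observation
that a small cluster containing $0$ and $x$ has a long edge, is from \cite{A}.
Our identity is an analogue for graphs of the device of integrating out the
largest term in a sum of heavy-tailed random variables, as in Asmussen and
Kroese \cite{AK}.

\subsection{Application to the ferromagnetic Potts model}

Let $q\geq2$ be an integer. The free Potts measure in a finite set $\Lambda$
gives $\sigma\in\{1,\dots,q\}^\Lambda$ a probability proportional to
$\exp(-\beta\sum_{\{y,z\}\subset\Lambda}J_{y,z}\ind_{\sigma_y\neq\sigma_z})$.
By the Edwards--Sokal coupling (see \cite{G}), its infinite-volume limit
$\mathbb{P}$ satisfies
$\mathbb{P}(\sigma_0=\sigma_x)-\frac1q=\frac{q-1}{q}\mu(0\leftrightarrow x)$.
With $\chi(\beta)$ still denoting the random-cluster susceptibility, we obtain
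the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, as $|x|\to\infty$,
\[
\mathbb{P}(\sigma_0=\sigma_x)-\frac1q
=\frac{q-1}{q^2}\,\beta\chi(\beta)^2J_x\,(1+o(1)).
\]
\end{corollary}

\subsection{Background}

We assume H2 and H3 from now on, and recall two standard facts (see \cite{DC,G}).

\medskip\noindent
\textbf{Finite energy.} By \eqref{eq:def}, opening a closed edge $e$ multiplies
the probability of a configuration by $w_e/q$ if $e$ joins two different
clusters, and by $w_e$ otherwise. Since $w_e/(1+w_e)\leq\beta J_e$, every event
$A$ that does not depend on $\omega_e$ satisfies
\begin{equation}\label{eq:fe}
\mu_\Lambda(A\cap\{\omega_e=1\})\leq\beta J_e\,\mu_\Lambda(A).
\end{equation}
This inequality passes to $\mu$, first for local $A$ and then by approximation.

\medskip\noindent
\textbf{Mixing.} The measure $\mu$ is translation invariant. If $F$ is a bounded
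random variable and $F_x$ is its translate by $x$, then
\begin{equation}\label{eq:mix}
\E[FF_x]\longrightarrow\E[F]^2\qquad\text{as }|x|\to\infty.
\end{equation}
The usual proof does not depend on the range of the interaction. Let $A$ be an
increasing event depending on the edges in a finite set $\Lambda$, and let $B$
be a local event depending on other edges. Comparison between boundary
conditions gives $\mu(A\cap B)\geq\mu_\Lambda(A)\mu(B)$. Applying this to $B$
and to $B^c$, we get
$|\mu(A\cap B)-\mu(A)\mu(B)|\leq\mu(A)-\mu_\Lambda(A)$, and the right-hand side
vanishes as $\Lambda\uparrow\Z^d$. This implies \eqref{eq:mix}, because
indicators of increasing local events span a dense subspace of $L^2(\mu)$.

\medskip
The only other input, used in \cite{A} as well, is Hutchcroft's sharpness
theorem. It shows in particular that $\chi(\beta)<\infty$.

\begin{theorem}[{\cite[Theorem~1.5]{H}}]\label{thm:H}
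If $q\geq1$ and $\beta<\beta_c$, there are $C_0,c_0>0$ such that
$\mu(|C(0)|\geq n)\leq C_0\exp(-c_0n)$ for all $n\geq1$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Fix $q\geq1$ and $0<\beta<\beta_c$, so that all clusters are almost surely
finite. The letter $K$ denotes constants that may change from line to line, but
depend neither on $x$ nor on the configuration.
Sections~\ref{sec:formula}--\ref{sec:limit} prove the theorem under (a).
Section~\ref{sec:fast} gives the one change needed under (b).

\subsection{An exact formula}\label{sec:formula}

Fix $x\neq0$. All graphs below are finite, have their vertices in $\Z^d$, and
contain $0$ and $x$. In each connected graph $H$, choose once and for all a
self-avoiding path from $0$ to $x$, and a longest edge $m(H)$ of this path.

Let $\Gamma$ be the random graph formed by $C(0)\cup C(x)$ and the open edges
between these vertices. Its possible values are the graphs $G$ in which every
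vertex is connected to $0$ or to $x$. For such a graph, let $k(G)\in\{1,2\}$ be
its number of components. Let $\cA(G)$ be the set of edges $e\notin G$ that have
one endpoint in the component of $0$ and the other in the component of $x$ (the
two components may coincide), and satisfy $m(G+e)=e$. Define
\[
W_x:=q^{1-k(\Gamma)}\sum_{e\in\cA(\Gamma)}w_e.
\]

\begin{lemma}\label{lem:formula}
For every $x\neq0$, we have $\mu(0\leftrightarrow x)=\E[W_x]$.
\end{lemma}

\begin{proof}
The event $\{\Gamma=G\}$ says that the edges of $G$ are open and that all other
edges touching its vertex set $V$ are closed. For $e\in\cA(G)$, opening $e$ is
therefore a bijection from $\{\Gamma=G\}$ to $\{\Gamma=G+e\}$, and it lowers the
number of clusters by $k(G)-1$. Hence
\begin{equation}\label{eq:open}
\mu(\Gamma=G+e)=q^{1-k(G)}\,w_e\,\mu(\Gamma=G).
\end{equation}
Indeed, this holds for $\mu_\Lambda$ with $\Lambda\supset V$ by \eqref{eq:def}.
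It passes to the limit because ignoring the edges longer than $R$ makes both
events local and, by \eqref{eq:fe}, changes their probabilities by at most
$\beta|V|\sum_{|v|>R}J_v$ for large $R$, under $\mu$ and under every
$\mu_\Lambda$.

If $H$ is connected, then in $H-m(H)$ one endpoint of $m(H)$ is connected to $0$
and the other to $x$, and every vertex is connected to one of these endpoints.
Thus $H\mapsto(H-m(H),m(H))$ is a bijection from connected graphs to pairs
$(G,e)$ with $e\in\cA(G)$, with inverse $(G,e)\mapsto G+e$. By \eqref{eq:open},
\[
\mu(0\leftrightarrow x)=\sum_{H\text{ connected}}\mu(\Gamma=H)
=\sum_G\sum_{e\in\cA(G)}\mu(\Gamma=G+e)=\E[W_x].\qedhere
\]
\end{proof}

\subsection{Uniform integrability}\label{sec:ui}

Set $N:=|C(0)|+|C(x)|$. The set $\cA(\Gamma)$ has at most $N^2$ elements. Each
of them is a longest edge of a path from $0$ to $x$ with fewer than $N$ edges.
Also $w_e\leq KJ_e$, because $J$ is bounded. Therefore, with
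$\max\emptyset:=0$,
\begin{equation}\label{eq:crude}
W_x\leq KN^2\max_{e\in\cA(\Gamma)}J_e,
\qquad\text{and}\qquad|e|\geq|x|/N\ \text{ for all }e\in\cA(\Gamma).
\end{equation}

\begin{lemma}\label{lem:ui}
The random variables $W_x/J_x$, for $|x|$ large, form a uniformly integrable
family.
\end{lemma}

\begin{proof}[Proof under (a)]
We first check that there is $p>0$ with
\begin{equation}\label{eq:doubling}
J_u\leq2^pJ_{2u}\qquad\text{for all }u\neq0.
\end{equation}
Take $\delta$ from H4 with $\varepsilon=1$, let $n:=\lceil4/\delta\rceil$, and
let $u_j$ be a lattice point closest to $(1+j/n)u$ for $0\leq j\leq n$. If $|u|$
is large, then $|u_{j-1}-u_j|\leq\delta|u_j|$ for $1\leq j\leq n$, so
$J_u\leq2^nJ_{2u}$. Taking $p\geq n$ large enough covers the finitely many other
$u$.

Now let $e=\{y,y+u\}\in\cA(\Gamma)$ and $i:=\lceil\log_2N\rceil$. Then
$|2^iu|\geq|x|$ by \eqref{eq:crude}, so \eqref{eq:doubling} and H1 give
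$J_e\leq2^{pi}J_{2^iu}\leq c(2N)^pJ_x$. Hence
\[
W_x/J_x\leq KN^{p+2}.
\]
By Theorem~\ref{thm:H} and translation invariance, every moment of $N$ is
bounded uniformly in $x$. The family is thus bounded in $L^2(\mu)$.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

Fix $r>0$. For $a\in\Z^d$, let $B_r(a):=\{y\in\Z^d:|y-a|\leq r\}$ and
$F_a:=|C(a)|\,\ind_{\{C(a)\subset B_r(a)\}}$. Consider the event
\[
D_{r,x}:=\{C(0)\subset B_r(0),\ C(x)\subset B_r(x)\}.
\]
Suppose that $|x|>4r$ and that $D_{r,x}$ occurs. Then $k(\Gamma)=2$, and all
edges of $\Gamma$ have length at most $2r$. An edge $e$ from $C(0)$ to $C(x)$
has length greater than $2r$ and lies on every path from $0$ to $x$ in
$\Gamma+e$, so $m(\Gamma+e)=e$. Thus $\cA(\Gamma)$ consists of all
$|C(0)||C(x)|$ edges between the two clusters.

Each of these edges has $J_e=J_{x+v}$ for some $|v|\leq2r$. As $|x|\to\infty$,
we have $J_x\to0$ by H3, and $J_{x+v}/J_x\to1$ by H4 or H4$'$. It follows that
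$w_e=\beta J_x(1+o(1))$, and so
\[
\frac{W_x}{J_x}\,\ind_{D_{r,x}}=\frac\beta q\,F_0F_x\,(1+o(1)),
\]
uniformly in the configuration. Since $F_0$ is bounded, \eqref{eq:mix} shows
that the expectation of this variable tends to $\frac\beta q\E[F_0]^2$. By
Lemma~\ref{lem:formula},
\[
\limsup_{|x|\to\infty}
\left|\frac{\mu(0\leftrightarrow x)}{J_x}-\frac\beta q\,\E[F_0]^2\right|
\leq\limsup_{|x|\to\infty}\E\left[\frac{W_x}{J_x}\,\ind_{D_{r,x}^c}\right].
\]
Now let $r\to\infty$. The bound
$\mu(D_{r,x}^c)\leq2\mu(C(0)\not\subset B_r(0))$ does not depend on $x$ and
tends to $0$, so the right-hand side tends to $0$ by Lemma~\ref{lem:ui}. By
monotone convergence, $\E[F_0]\to\chi(\beta)$. The theorem follows.\qed

\begin{remark}\label{rem:parity}
Let $J_x=b(x)|x|^{-d-1}$, where $b(x)=1$ if the first coordinate of $x$ is even
and $b(x)=2$ otherwise. Then H1--H3, H5 and \eqref{eq:doubling} hold. Along
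points with $b(x)=1$, the argument above gives
\[
\frac{\mu(0\leftrightarrow x)}{J_x}\longrightarrow
\frac\beta q\sum_{y,z}\mu(0\leftrightarrow y)\mu(0\leftrightarrow z)\,b(z-y)
>\frac{\beta\chi(\beta)^2}{q}.
\]
Some uniformity in $x$ is therefore needed in H4.
\end{remark}

\subsection{Couplings that decay faster than any power}\label{sec:fast}

Only the proof of Lemma~\ref{lem:ui} has to be changed under (b). We use the
same scales as in \cite{A}, but only to bound $W_x$ pointwise.

\begin{proof}[Proof of Lemma~\ref{lem:ui} under (b)]
Let $\kappa:=c_0/5$, with $c_0$ from Theorem~\ref{thm:H}, and set
\[
Y_a:=\exp(4\kappa|C(a)|)+\sum_{f\subset C(a)\text{ open}}J_f^{\alpha-1}.
\]
An open edge $f$ in $C(0)$ has an endpoint that is connected to $0$ without
using $f$. By \eqref{eq:fe}, the sum in $Y_0$ therefore has expectation at most
$\beta\chi(\beta)\sum_vJ_v^\alpha<\infty$. So the variables $Y_a$ are integrable
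and identically distributed. By \eqref{eq:crude}, it suffices to show that, for
$|x|$ large,
\begin{equation}\label{eq:goal}
N^2J_e/J_x\leq K(Y_0+Y_x)\qquad\text{for all }e\in\cA(\Gamma).
\end{equation}

Take $|x|$ so large that $\ell:=-\log J_x\geq1/\kappa$. Let $u$ be the increment
along $e$ of the chosen path from $0$ to $x$ in $\Gamma+e$, so that $J_e=J_u$.

If $\kappa N\geq\ell$, then $J_e/J_x\leq K\exp(\kappa N)$ because $J$ is
bounded. If $|u-x|\leq|x|^\gamma$, the same bound follows from H4$'$. In both
cases \eqref{eq:goal} holds, since
$N^2\exp(\kappa N)\leq K\exp(2\kappa N)\leq K(Y_0+Y_x)$.

In the remaining case, $N<\ell/\kappa\leq\ell^2$ and $|u-x|>|x|^\gamma$. The
other increments of the path add up to $x-u$, so the path contains an edge $f$
of $\Gamma$ with $|f|\geq|x|^\gamma/\ell^2$. Moreover $|u|\geq|x|/\ell^2$ by
\eqref{eq:crude}. Hence H5 gives
\[
N^2J_e/J_x\leq\kappa^{-2}\ell^2J_u/J_x\leq C_1\kappa^{-2}J_f^{\alpha-1}
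\leq K(Y_0+Y_x).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} Y.~Aoun. Sharp asymptotics of correlation functions in the
subcritical long-range random-cluster and Potts models.
\emph{Electron. Commun. Probab.}, 26, no.~22, 1--9, 2021. arXiv:2007.00116.

\bibitem{AOV} Y.~Aoun, S.~Ott, and Y.~Velenik. On the two-point function of the
Potts model in the saturation regime. \emph{Comm. Math. Phys.},
399(2):1103--1138, 2023. arXiv:2207.02193.

\bibitem{AK} S.~Asmussen and D.~P. Kroese. Improved algorithms for rare event
simulation with heavy tails. \emph{Adv. in Appl. Probab.}, 38(2):545--558, 2006.

\bibitem{DC} H.~Duminil-Copin. Lectures on the Ising and Potts models on the
hypercubic lattice. 2017. arXiv:1707.00520.

\bibitem{FK} C.~M. Fortuin and P.~W. Kasteleyn. On the random-cluster model.
I. Introduction and relation to other models. \emph{Physica}, 57(4):536--564,
1972.

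\bibitem{G} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{H} T.~Hutchcroft. New critical exponent inequalities for percolation
and the random cluster model. \emph{Probab. Math. Phys.}, 1(1):147--165, 2020.
arXiv:1901.10363.

\bibitem{NS} C.~M. Newman and H.~Spohn. The Shiba relation for the spin-boson
model and asymptotic decay in ferromagnetic Ising models. Unpublished, 1998.
Cited here as described in \cite{A,AOV}.

\end{thebibliography}
\end{document}
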